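\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\M}{\overline{\mathscr M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
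\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Orbifold double ramification cycles without localization]{Double ramification cycles with orbifold targets without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Chen, Du and Wang for double ramification cycles with orbifold targets. It uses neither virtual localization nor any previously known case of the formula. The main step is a congruence modulo $r$. It shows that Pixton's expression is unchanged if one twists the line bundle by a piecewise linear function on a modification of the base and then pushes forward.
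\end{abstract}

\maketitle

\section{Introduction}

The double ramification cycle (DR-cycle) of a line bundle $\sL\to\sD$ measures the stable maps to $\sD$ along which $\sL$ has a meromorphic section with prescribed zeros and poles. Janda--Pandharipande--Pixton--Zvonkine computed it when $\sD$ is a point (\cite{JPPZ1}) or a smooth variety (\cite{JPPZ2}). Tseng--You (\cite{TY}) treated classifying stacks of finite groups, and Chen--Du--Wang (\cite{CDW}) treated general orbifolds. These proofs apply virtual localization to relative stable maps into a root stack of a $\mathbb P^1$-bundle. The universal formula for untwisted curves, due to Bae--Holmes--Pandharipande--Schmitt--Schwarz (\cite{BHPSS}), is deduced from \cite{JPPZ2}, and its treatment by Chiodo--Holmes (\cite{CH}) also reduces to localization. In this paper we prove the orbifold formula directly. The proof covers the smooth case as well.

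We first state the results. Let $\sD$ be a smooth proper Deligne--Mumford stack over $\mathbb C$ with projective coarse space, and let $\sL$ be a line bundle on it. This is the setting of the algebraic theories \cite{AGV,AF,Ts} used in \cite{CDW}. Let $\Gamma$ consist of a genus $g$, a curve class $\beta$ and $n$ twisted sectors, and let $\M_\Gamma(\sD)$ be the stack of twisted stable maps of this type. A vector $A=(a_1,\dots,a_n)\in\Q^n$ is \emph{admissible} if the fractional part $\{a_i\}$ is the age of $\sL$ on the $i$-th sector.

Let $\sqrt[r]{\sD}$ be the gerbe of $r$-th roots of $\sL$, with universal root $\sqrt[r]{\sL}$. Let $\M_{\Gamma,A}(\sqrt[r]{\sD})$ be the stack of twisted stable maps lifting the type $\Gamma$ for which $\sqrt[r]{\sL}$ has age $\{a_i/r\}$ at the $i$-th marking. (In \cite{CDW} this stack carries a tilde.) Denote its universal curve and map by $\pi$ and $f$, and its projection to $\M_\Gamma(\sD)$ by $\tau$. By Riemann--Roch it is empty for $r\gg1$ unless
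\[
a_1+\dots+a_n=\textstyle\int_\beta c_1(\sL),
\]
so we assume this equality throughout.

Let $G$ be the dual graph of a stable map, with genera, curve classes and markings at the vertices and twisted sectors at the half-edges. We do not count the markings as half-edges. Write $v(h)$ for the vertex of a half-edge $h$, and $h'$ for the other half of its edge. Let $\age(h)$ be the age of $\sL$ at $h$, and put $\delta(v)=\int_{\beta(v)}c_1(\sL)-\sum_{i\text{ at }v}a_i$. A \emph{weighting} assigns to each half-edge a number $w(h)\in[0,r)$ such that
\begin{equation}\label{E weighting}
w(h)\in\age(h)+\Z,\qquad w(h)+w(h')\in r\Z,\qquad \sum_{v(h)=v}w(h)\in\delta(v)+r\Z .
\end{equation}
Denote the set of weightings by $W_r(G)$. Let $j_G$ be the map from the stratum of type $G$, obtained by base change from the gluing map for the coarse curves. All $\psi$-classes are those of the coarse curves. Pixton's expression is
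\begin{multline}\label{E Pixton}
\exp\Big(-\frac12\pi_*\big(f^*c_1(\sL)^2\big)+\sum_{i=1}^n\Big(\frac{a_i^2}{2}\psi_i+a_i\,\mathrm{ev}_i^*c_1(\sL)\Big)\Big)\\
\times\sum_G\sum_{w\in W_r(G)}\frac{r^{-h^1(G)}}{|\Aut G|}\,
j_{G*}\prod_{e=(h,h')}\frac{1-\exp\big(-\frac12w(h)w(h')(\psi_h+\psi_{h'})\big)}{\psi_h+\psi_{h'}} .
\end{multline}
Let $\sP^d_{\Gamma,A}(r)$ be its part of codimension $d$. For an expression that is a polynomial in $r$ when $r\gg1$, we write $[\,\cdot\,]_{r^0}$ for the constant term.

\begin{theorem}[proved in \S\ref{SSS proof-poly}]\label{T poly}
For every $d\ge0$, both $\sP^d_{\Gamma,A}(r)\cap[\M_\Gamma(\sD)]^\vir$ and
\[
r^{2d-2g+1}\,\tau_*\big(c_d(-R\pi_*f^*\sqrt[r]{\sL})\cap[\M_{\Gamma,A}(\sqrt[r]{\sD})]^\vir\big)
\]
are polynomials in $r$ for $r\gg1$. They have the same constant term.
\end{theorem}

Now consider rubber maps to $\mathbb P(\sL\oplus\cO_\sD)$. The $i$-th marking has contact order $a_i$ with the zero section if $a_i>0$, has contact order $-a_i$ with the infinity section if $a_i<0$, and is absolute if $a_i=0$. The DR-cycle $\DR_{\Gamma,A}(\sD,\sL)$ is the push-forward of their virtual class to $\M_\Gamma(\sD)$.

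\begin{theorem}[proved in \S\ref{SSS proof-DR}]\label{T DR}
We have
\begin{align*}
\DR_{\Gamma,A}(\sD,\sL)
&=\Big[r\,\tau_*\big(c_g(-R\pi_*f^*\sqrt[r]{\sL})\cap[\M_{\Gamma,A}(\sqrt[r]{\sD})]^\vir\big)\Big]_{r^0}\\
&=\big[\sP^g_{\Gamma,A}(r)\big]_{r^0}\cap[\M_\Gamma(\sD)]^\vir .
\end{align*}
The same holds with $(\sL^*,-A)$ in place of $(\sL,A)$ on the right.
\end{theorem}

These are Theorems 1.1, 1.2 and 3.3 of \cite{CDW}, whose integer weights are our $w(h)-\age(h)$. One sign differs. In the arXiv version of \cite{CDW}, the formula for $\sL$ is as above, but the one for $\sL^*$ has an overall minus sign. That sign has to be removed: when $\sD$ is a point and $g=0$, both the DR-cycle and $r\tau_*[\M_{\Gamma,A}(\sqrt[r]{\sD})]^\vir$ are the fundamental class. We do not revisit the applications given in \cite{CDW}.

The proof of Theorem \ref{T DR} takes place on a smooth stack $S$ of twisted curves with a line bundle $\cL$ of degree zero. There the DR-cycle is the closure $Z$ of the locus where the curve is smooth and $\cL$ is trivial. The Thom--Porteous formula does not compute $[Z]$, because a section of $\cL$ can vanish on a whole component. After a modification $p\colon S'\to S$ we twist $\cL$ by a vertical divisor so that this no longer happens. The strict transform of $Z$ is then Pixton's expression for the twisted bundle. It remains to see that $p_*$ carries this to Pixton's expression for $\cL$. This follows from two observations: the two exponents are congruent modulo $r$, and they are equal on irreducible curves.

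The closest earlier work is that of Chiodo--Holmes (\cite[Main Theorem 2]{CH}). They apply Thom--Porteous to roots of a quasi-stable twist in order to reprove the \emph{logarithmic} DR formula of Holmes--Molcho--Pandharipande--Pixton--Schmitt (\cite{HMPPS}). Proposition \ref{P Porteous} is their argument in our setting. Lemma \ref{L alpha} is a variant of the stability constructions in \cite{OS,AP,HMPPS}, and the piecewise polynomial form of \eqref{E Pixton} is taken from \cite{HMPPS}. The description of the DR-cycle by $Z$ comes from \cite{BHPSS}, and we extend it to orbifolds by the method of \cite{AMW}. Section \ref{S roots} follows \cite{JPPZ1,JPPZ2}; in particular Lemma \ref{L average} and the ideas of its proof are Pixton's (\cite[Appendix]{JPPZ1}). The new step is the direct proof of the push-forward identity, Proposition \ref{P push}. As far as we know, its analogue for untwisted curves was previously obtained only as a consequence of the DR formula.

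In \S\ref{S roots} we introduce $S$ and prove Theorem \ref{T poly}. In \S\ref{S DR} we prove Theorem \ref{T DR}. Apart from foundational material, we quote the Grothendieck--Riemann--Roch formula \eqref{E GRR}, the dictionary between piecewise polynomials and boundary classes, and Brion's formula for the lattice points of a polytope.

\section{Twisted invariants of roots of line bundles}\label{S roots}

In \S\ref{SS setup} we describe line bundles on twisted curves and their roots. In \S\ref{SS poly} we prove the polynomiality.

Chow groups have rational coefficients. A cycle on a smooth Artin stack is regarded as an operational class, tested on separated schemes of finite type; see \cite[\S2]{BHPSS} and \cite[Appendices B and C]{BS}. Marking gerbes are not trivialized. The age of a line bundle at a branch of a twisted curve is the fractional part of the vanishing order of a local section, measured in the coarse coordinate.

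\subsection{Line bundles on twisted curves and their roots}\label{SS setup}

\subsubsection{The Picard stack}
Let $\fS$ be the stack of triples $(\cC,\cL,\cA)$, where
\begin{itemize}
\item $\cC$ is an $n$-pointed twisted curve of genus $g$, with the marking orders given by $\Gamma$;
\item $\cL$ is a line bundle on $\cC$ of total degree zero and of age zero at the markings;
\item $\cA$ is an ample line bundle on the coarse curve.
\end{itemize}
It is smooth over the stack of twisted curves. Hence it is smooth, and the nodal curves form a normal crossings divisor (\cite{Ol}), which we call the boundary. We write $S$ for an open substack of finite type, and put $\xi=c_1(\cL)$ and $\eta=\pi_*(\xi^2)$.

Let $\sH$ be the pull-back to $\sD$ of a sufficiently ample line bundle on its coarse space. Let $z_i$ be the pull-back to $\cC$ of the $i$-th marking of the coarse curve. For a stable map $f\colon\cC\to\sD$ put
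\[
\cL=f^*\sL\big(-\textstyle\sum a_iz_i\big),\qquad \cA=\omega_{\log}\otimes f^*\sH .
\]
This defines a morphism $\varphi\colon\M_\Gamma(\sD)\to S$ for a suitable $S$. Its fibres consist of lifts to $\sD$ of a given map $\cC\to B\Gm^2$. So $\varphi$ has the perfect obstruction theory $(R\pi_*f^*\sT)^\vee$, where $\sT$ is the relative tangent bundle of the smooth morphism $(\sL,\sH)\colon\sD\to B\Gm^2$. The tangent triangle of this morphism shows that the theory is compatible with the usual one. Thus the virtual pull-back of \cite{Ma} satisfies
\[
\varphi^!\gamma=\varphi^*\gamma\cap[\M_\Gamma(\sD)]^\vir .
\]
Recall that $\varphi^!$ is defined after any base change and commutes with proper push-forward.

\subsubsection{Graphs and piecewise polynomials}\label{SSS pp}
We decorate the dual graph $G=(V,E)$ of a point of $S$ with the degrees $\delta(v)$ and ages $\age(h)$ of $\cL$, and with the degrees of $\cA$. Finitely many decorated graphs occur. We again write $j_G\colon S_G\to S$ for the base change of the coarse gluing map, restricted to the given decoration. A \emph{flow} is a real function $u$ on half-edges with $u(h')=-u(h)$, and $\dv u(v)=\sum_{v(h)=v}u(h)$.

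Let $\sigma_G=\R_{\ge0}^E$, where the coordinate $\ell_e$ corresponds to the smoothing parameter of the coarse node $e$. For $F\subseteq E$, let $G_F$ be the graph obtained by contracting all edges \emph{outside} $F$. Then $\sigma_{G_F}$ is a face of $\sigma_G$. A \emph{piecewise polynomial} on $S$ is a collection $f$ of rational polynomials $f_G$ on the cones $\sigma_G$, compatible with isomorphisms and faces. We use the following standard facts (\cite[\S5]{MPS}, \cite{HMPPS}, \cite[Theorem 2.3]{Br2}, \cite{PRSS}).

\begin{enumerate}
\item[(P1)] There is a graded ring homomorphism $\Phi$ from piecewise polynomials to classes on $S$, given by
\[
\Phi(f)=\sum_G\frac1{|\Aut G|}\,j_{G*}\Big(\frac{f_G^\circ}{\prod_e\ell_e}\Big|_{\ell_e=-\psi_h-\psi_{h'}}\Big).
\]
Here $f_G^\circ$ is the sum of the terms of $f_G$ divisible by $\prod_e\ell_e$. The map $\Phi$ exists on any smooth stack with a normal crossings divisor. It sends piecewise linear functions to the corresponding boundary divisors and commutes with pull-back.

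\item[(P2)] A compatible simplicial subdivision of the cones, with a lattice point chosen on each ray, defines a smooth stack $S'$ with normal crossings boundary. The map $p\colon S'\to S$ is proper and is an isomorphism off the boundary. For a piecewise polynomial $f$ on $S'$ we have $p_*\Phi(f)=\Phi(p_*f)$. On $\sigma_G$, the operator $p_*$ is the equivariant push-forward along the corresponding toric modification of $\mathbb A^E$. It preserves degrees, is $\Q[\ell_e]$-linear, sends $1$ to $1$, and commutes with restriction to faces.
\end{enumerate}

\subsubsection{Weightings and roots}
Define $W_r(G)$ by \eqref{E weighting}. Choose a half $h$ of each edge $e$ and write $w(h)=\age(h)+x_e$ with $x_e\in\{0,\dots,r-1\}$. If $x$ is viewed as a flow, then \eqref{E weighting} reads
\begin{equation}\label{E x}
\dv x\equiv b\pmod r
\end{equation}
for an integer vector $b$ of sum zero that does not depend on $r$. So $W_r(G)$ is a coset of $H_1(G,\Z/r)$ in $(\Z/r)^E$, and it has $r^{h^1(G)}$ elements. The restriction $W_r(G)\to W_r(G_F)$ is onto, and its fibres are cosets of a single subgroup. We write $\av{Q}$ for the average of a function $Q$ over $W_r(G)$. Put
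\[
\Theta_w=\frac12\sum_{e=(h,h')}w(h)w(h')\,\ell_e .
\]
Since $w(h)w(h')=w(h)(r-w(h))$, the coefficients of $\Theta_w$ are polynomials in $r$ and the $x_e$. Each $\av{\Theta^d}$ is a piecewise polynomial on $S$.

Take $r$-th roots of the branches of the boundary of $S$. This base change is flat, proper and birational, and it allows us to multiply the order of each node by $r$ (\cite{Ol}). Let $S_r$ be the stack of $r$-th roots $\cN$ of $\cL$ on the new curve, with age zero at the markings. It is \'etale and proper over the new base (\cite{Ch1}). So $\epsilon\colon S_r\to S$ is flat, proper and quasi-finite.

The ages of a root are $w(h)/r$ for some weighting $w$. Conversely, given $w$, choose a line bundle with ages $w(h)/r$ and degrees $\delta(v)/r$. Dividing by it identifies the roots of type $w$ with the $r$-th roots of a point in the generalized Jacobian of the coarse curve. There are $r^{2g-h^1(G)}$ of these, each with $r$ automorphisms. Hence, for a class $\gamma$ on $S_G$ and a function $Q$ on $W_r(G)$,
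\begin{equation}\label{E degree}
\epsilon_*\,j_{G*}\big(Q(w)\,\epsilon^*\gamma\big)=r^{2g-1}\av{Q}\;j_{G*}\gamma .
\end{equation}

\subsection{Polynomiality}\label{SS poly}

\subsubsection{The statement on the Picard stack}
Set $\Omega_d(r)=r^{2d-2g+1}\epsilon_*c_d(-R\pi_*\cN)$.

\begin{prop}\label{P poly}
For $r\gg1$, both $\av{\Theta^d}$ and $\Omega_d(r)$ are polynomials in $r$. The constant term of $\Omega_d(r)$ is the codimension $d$ part $\sP_d$ of
\[
\sP=\exp(-\eta/2)\,\Phi\big([\av{\exp\Theta}]_{r^0}\big).
\]
\end{prop}

\subsubsection{Averages over weightings}
For a prime $r$, let $\Z_{(r)}$ be the ring of rational numbers whose denominator is prime to $r$.

\begin{lemma}\label{L average}
Let $Q$ be a polynomial in $r$ and the $x_e$ with rational coefficients.
\begin{enumerate}
\item If $r$ is a sufficiently large prime, then the average of $Q$ over any coset of any subgroup of $(\Z/r)^E=\{0,\dots,r-1\}^E$ lies in $\Z_{(r)}$.
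\item $\av Q$ is a polynomial in $r$ for $r\gg1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $Q=\prod x_e^{m_e}$. By finite Fourier inversion, the average over $y+H$ is
\[
\sum_{(\zeta_e)\in H^\perp}\ \prod_e\Big(\frac{\zeta_e^{-y_e}}{r}\sum_{x=0}^{r-1}x^{m_e}\zeta_e^x\Big),
\]
where the $\zeta_e$ are $r$-th roots of unity. Write
\[
\sum_x x^m\zeta^x=\sum_k(\zeta-1)^k\sum_x x^m\binom xk .
\]
The inner sum is an integer, and it is divisible by $r$ when $m+k<r-1$. The $r$-adic valuation of $\zeta-1$ is at least $1/(r-1)$. So the left side has valuation at least $1-m/(r-1)$. The average therefore has valuation at least $-\sum m_e/(r-1)>-1$. Since it is rational, it lies in $\Z_{(r)}$.

(2) By \eqref{E x}, $W_r(G)$ is the set of lattice points of the disjoint polytopes
\[
\{x\in[0,r-1]^E:\ \dv x=b+r\nu\},
\]
where $\nu$ runs over a finite set of integer vectors independent of $r$. At a vertex of such a polytope, $x_e\in\{0,r-1\}$ for all $e$ off some spanning tree. So every vertex has the form $y+ry'$ with $y,y'$ in a fixed finite set of integer vectors. For $r\gg1$, the list of pairs $(y,y')$ and the tangent cones do not depend on $r$. Brion's formula (\cite{Br1}) says that
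\[
\sum_x e^{x\cdot t}=\sum_{(y,y')}e^{(y+ry')\cdot t}\,R_{y,y'}(t),
\]
where $R_{y,y'}$ is meromorphic and depends only on the tangent cone. Expand along a general line $\mathbb Ct_0$ at the origin. We find that each $\sum_x(x\cdot t_0)^m$ is a polynomial in $r$. Such powers span all polynomials in $x$, so $\sum_xQ$ is a polynomial in $r$. By (1), its value at every large prime $r$ lies in $r^{h^1(G)}\Z_{(r)}$. Hence it is divisible by $r^{h^1(G)}$ as a polynomial.
\end{proof}

\subsubsection{Proof of Proposition \ref{P poly}}
The assertion on $\av{\Theta^d}$ is a case of Lemma \ref{L average}.

Let $K$ be the relative canonical class of the coarse curve. Let $j$ be the gluing map for one node with a chosen branch $h$. Put $\mathsf b_m(h)=r^mB_m(w(h)/r)$, where $B_m$ is the Bernoulli polynomial. The Grothendieck--Riemann--Roch formula for twisted curves reads
\begin{multline}\label{E GRR}
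r^{k+1}\ch_k(R\pi_*\cN)=\sum_{m+l=k+1}\frac{r^mB_m(0)}{m!\,l!}\,\pi_*(K^m\xi^l)\\
+\frac12\sum_{\substack{m+l=k+1\\ m\ge2}}j_*\Big(\frac{\mathsf b_m(h)}{m!\,l!}\,\xi^l\,\frac{\psi_h^{m-1}-(-\psi_{h'})^{m-1}}{\psi_h+\psi_{h'}}\Big).
\end{multline}
See \cite{Ch2,Ts}, and \cite[\S2]{JPPZ2} or \cite[Main Theorem 3]{CH} for general families. The last two references treat roots of a line bundle on the coarse curve. Our $\cN$ becomes such a root once the orders of the nodes are raised to a common multiple.

Call a class on $S_r$, given for all $r$, \emph{polynomial} if it is a finite sum of terms $j_{G*}(Q\,\epsilon^*\gamma)$. Here $\gamma$ is a fixed class on $S_G$, and $Q$ is a fixed polynomial in $r$ and the $\mathsf b_m(h)$ with $m\ge2$. These classes form a ring, by the excess intersection formula for gluing maps (\cite[Appendix A]{GP}). For $m\ge2$ we have $\mathsf b_m(h')=(-1)^m\mathsf b_m(h)$, also when $w(h)=0$. So $Q$ is a polynomial in $r$ and the $x_e$. By \eqref{E degree} and Lemma \ref{L average}, the operator $r^{1-2g}\epsilon_*$ takes a polynomial class to a polynomial in $r$, for $r\gg1$.

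The class \eqref{E GRR} is polynomial. Modulo $r$ times polynomial classes, $r^{2k}\ch_k$ therefore vanishes for $k\ge2$. Moreover $-r^2\ch_1\equiv-\eta/2+\Phi(\Theta)$, since $\mathsf b_2(h)=r^2/6-w(h)w(h')$. Thus
\[
\sum_d r^{2d}c_d(-R\pi_*\cN)=\exp\sum_{k\ge1}(-1)^k(k-1)!\,r^{2k}\ch_k(R\pi_*\cN)\equiv\exp(-\eta/2)\,\Phi(\exp\Theta).
\]
Apply $r^{1-2g}\epsilon_*$, and use (P1) and \eqref{E degree}. \qed

\subsubsection{Proof of Theorem \ref{T poly}}\label{SSS proof-poly}
We have
\[
\varphi^*\eta=\pi_*\big(f^*c_1(\sL)^2\big)-\sum_i\big(2a_i\,\mathrm{ev}_i^*c_1(\sL)+a_i^2\psi_i\big).
\]
The preimage of $S_G$ splits into open and closed pieces according to curve classes and twisted sectors. So by (P1), the expression \eqref{E Pixton} is the pull-back of $\exp(-\eta/2)\Phi(\av{\exp\Theta})$. Hence $\sP^d_{\Gamma,A}(r)$ is a polynomial for $r\gg1$, and
\begin{equation}\label{E pullback}
[\sP^d_{\Gamma,A}(r)]_{r^0}=\varphi^*\sP_d .
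\end{equation}

A lift of a stable map to $\sqrt[r]{\sD}$ is a root of $f^*\sL$. Twisting by $-\sum(a_i/r)z_i$ turns it into a root $\cN$ of $\cL$. So $\M_{\Gamma,A}(\sqrt[r]{\sD})=\M_\Gamma(\sD)\times_SS_r^\flat$, where $S_r^\flat$ is defined like $S_r$, but with the order of each node increased only as far as the root requires. Since $\sqrt[r]{\sD}\to\sD$ is \'etale, the virtual class is $\varphi^![S_r^\flat]$. The partial coarsening map $S_r\to S_r^\flat$ is proper and birational and preserves $R\pi_*\cN$. We may therefore compute on $S_r$.

Let $r>\max|a_i|$. Forgetting the isotropy at the markings pushes $f^*\sqrt[r]{\sL}$ forward to $\cN(\sum\lfloor a_i/r\rfloor z_i)=\cN(-\sum_{a_i<0}z_i)$. If $\xi_i$ denotes the restriction of $\xi$ to the $i$-th marking, then
\[
c(-R\pi_*f^*\sqrt[r]{\sL})=c(-R\pi_*\cN)\prod_{a_i<0}(1+\xi_i/r).
\]
The second class in Theorem \ref{T poly} is thus $\varphi^!$ of the codimension $d$ part of
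\[
\sum_k\Omega_k(r)\prod_{a_i<0}(1+r\xi_i).
\]
By Proposition \ref{P poly}, it is a polynomial with constant term $\varphi^!\sP_d$. \qed

\section{Double ramification cycles with orbifold targets}\label{S DR}

In \S\ref{SS rubber} we express the DR-cycle by an ordinary cycle on $S$. In \S\ref{SS twist} we compute that cycle and prove Theorem \ref{T DR}.

\subsection{The DR-cycle on the Picard stack}\label{SS rubber}

\subsubsection{Rubber maps}
We use the transversal maps of Abramovich--Fantechi (\cite{AF}; see \cite{ACFW} for non-rigid targets). Let $R$ be a chain of projective lines with its scaling action of $\Gm$. Let $\cR\to B\Gm$ be the stack $[R/\Gm]$, twisted at the nodes and the two ends. These twisted chains form a smooth stack $\fT$, in which the irreducible chains are dense. The rubber target of $(\sD,\sL)$ is $\cR\times_{B\Gm}\sD$.

A rubber map is a representable stable map $\tilde\cC\to\cR\times_{B\Gm}\sD$ whose projection $\rho\colon\tilde\cC\to\cR$ is transversal, that is, smooth over the nodes and ends of $\cR$. The preimage of the ends consists of the relative markings, and the twisting of $\cR$ is fixed by a rule depending on the contact orders. Rubber maps of type $(\Gamma,A)$ form a proper stack $\M^\sim$. Its virtual class comes from the usual obstruction theory of maps, relative to $\fT$. By definition, $\DR_{\Gamma,A}(\sD,\sL)$ is the push-forward of $[\M^\sim]^\vir$ to $\M_\Gamma(\sD)$.

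\subsubsection{The closure of the trivial locus}
Over smooth curves, let $Z^\circ\subseteq S$ be the preimage of the zero section of the relative Jacobian under the map given by $\cL$. It is smooth of codimension $g$. Let $Z$ be its closure in $S$.

\begin{prop}\label{P rubber}
$\DR_{\Gamma,A}(\sD,\sL)=\varphi^![Z]$.
\end{prop}

\begin{proof}
Over $S$, take the universal curve $\cC$ with the line bundle $\cL(\sum a_iz_i)$ as a target. Let $\fK\to S$ be the stack of rubber maps to it, of genus $g$ and with the given marking and contact orders, whose projection $c\colon\tilde\cC\to\cC$ has degree one over every component and respects the markings. The projection of a rubber map to $\sD$ factors uniquely through its stabilization (\cite[\S9]{AV}). Therefore
\[
\M^\sim=\M_\Gamma(\sD)\times_S\fK .
\]

The map $\fK\to S$ is proper. Indeed, locally on $S$ we can embed $\cC$ in a product of weighted projective stacks so that the line bundle extends (\cite[\S2]{AH}). Then $\fK$ is cut out by closed conditions from the proper stack of rubber maps to that product.

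Next we show that $\fK$ is smooth. The map $c$ only contracts trees of rational curves and forgets isotropy, so $Rc_*\cO=\cO$. Hence a deformation of $\tilde\cC$ induces a unique deformation of $c$, and $c^*$ identifies the deformations of line bundles on the two curves. So deforming a point of $\fK$ amounts to deforming $(\tilde\cC,\rho)$ and the auxiliary line bundle $c^*\cA$. The latter is unobstructed. The map $\rho$ is smooth except at the nodes lying over the open orbits of $\cR$. Its cotangent complex, with logarithmic poles at the absolute markings, is thus a sheaf $\Omega_\rho$ that is locally free away from these nodes and agrees with $\Omega_{\tilde\cC}$ near them. Just as for nodal curves, $\Ext^2(\Omega_\rho,\cO)=0$, and $\Ext^1(\Omega_\rho,\cO)$ surjects onto the smoothing spaces of these nodes. The other nodes are smoothed together with those of $R$. So $\fK$ is smooth over $\fT$, and the locus where $\tilde\cC$ is smooth is dense.

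On that locus $R=\mathbb P^1$, and a rubber map is a meromorphic section of $\cL(\sum a_iz_i)$ with divisor $\sum a_iz_i$, up to scale. Its lift to the twisted target is unique. So this locus maps isomorphically onto $Z^\circ$, and $[\fK]$ pushes forward to $[Z]$.

Finally, consider the triangle of cotangent complexes of
\[
\tilde\cC\longrightarrow\cR\times_{B\Gm}\sD\longrightarrow\cR\times B\Gm ,
\]
where the last factor records $\sH$. The first arrow gives the obstruction theory of $\M^\sim$ over $\fT$. The composite gives the deformation theory of $\fK$ over $\fT$. The second arrow is smooth with relative tangent bundle $\sT$, and $Rc_*c^*f^*\sT=f^*\sT$, so it gives the pull-back of the obstruction theory of $\varphi$. These three theories thus form a compatible triple. By functoriality of virtual pull-backs (\cite{Ma}), $[\M^\sim]^\vir=\varphi^![\fK]$. Now push forward to $\M_\Gamma(\sD)$.
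\end{proof}

\subsection{Twisting}\label{SS twist}
It remains to prove that $[Z]=\sP_g$. Fix a common multiple $N$ of the orders of the nodes that occur over $S$.

\subsubsection{A function on the dual graph}
A point $\ell\in\sigma_G$ makes $G$ a metric graph, in which the edges of length zero are contracted. For a piecewise linear function $\alpha$ on this graph, let $G'$ be the subdivision at the break points. Let $s(h)$ be the outgoing slope of $\alpha$ along a half-edge $h$ of $G'$. Put $\delta=0$ at the new vertices, and set
\[
\delta'=\delta+\dv s .
\]

\begin{lemma}\label{L alpha}
One can choose a function $\alpha$ for every $G$ and every $\ell\in\sigma_G$, compatibly with isomorphisms and faces, so that the following hold.
\begin{enumerate}
\item On each edge $\alpha$ is convex, and its slopes are one element or two consecutive elements of $\frac1N\Z$. The slopes are bounded independently of $\ell$.
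\item For $v\in V$, the value $\alpha(v)$ is a continuous rational piecewise linear function of $\ell$.
\item If $G$ has only one vertex, then $\alpha=0$.
\item If $U$ is a set of vertices of $G'$, joined to its complement by $k_U$ edges, then $\sum_{v\in U}\delta'(v)\le k_U/(2N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(x)=\max_{k\in\frac1N\Z}(kx-k^2/2)$. This function is even and convex. Its subdifferential $\partial q(x)$ is the interval spanned by the one or two points of $\frac1N\Z$ nearest to $x$.

We minimize $\sum_e\ell_e\,q(u(h))$ over the flows $u$ with $\dv u=-\delta$. Cancelling directed cycles does not increase any $|u(h)|$, and a flow without directed cycles satisfies $|u(h)|\le\sum_v|\delta(v)|$. So there is a minimizer satisfying this bound. By the Lagrange multiplier rule for convex functions, $u$ is a minimizer if and only if some $\alpha\in\R^V$ satisfies
\begin{equation}\label{E Lagrange}
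\alpha(v(h'))-\alpha(v(h))\in\ell_e\,\partial q(u(h))\qquad\text{for every edge }e=(h,h').
\end{equation}
The set $\Lambda(\ell)$ of these multipliers is the same for all minimizers $u$. It is unchanged by contracting edges of length zero, since every flow with divergence $-\delta$ on the contracted graph lifts to $G$.

The conditions \eqref{E Lagrange} are two-sided bounds on differences along the edges of a connected graph. So $\Lambda(\ell)$ is convex, is closed under adding constants and under pointwise maximum, and is compact modulo constants. For each $v\in V$ it therefore has a largest element $\alpha_v$ vanishing at $v$. Define
\[
\alpha=\sum_{v\in V}\frac{\deg_v\cA}{\deg\cA}\,\alpha_v\in\Lambda(\ell).
\]
This choice is compatible with isomorphisms and faces, and it is zero if $|V|=1$.

Only finitely many systems of intervals $\partial q(u(h))$ arise from the bounded flows above. For each system, the $\ell$ for which \eqref{E Lagrange} is solvable form a closed rational polyhedral cone, and these cones cover $\sigma_G$. On such a cone, each coordinate of $\alpha_v$ is the optimum of a rational linear program whose bounds are linear in $\ell$. This proves (2).

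Extend $\alpha$ over the edges in the unique way allowed by (1). By \eqref{E Lagrange}, its slopes are endpoints of $\partial q(u(h))$. If we extend $u$ to $G'$ constantly along the edges, then $|s-u|\le1/(2N)$, so the slopes are bounded. Finally $\delta'=\dv(s-u)$, and the sum of this over $U$ involves only the $k_U$ edges leaving $U$. This proves (4).
\end{proof}

\subsubsection{The twisted family}
Choose a compatible simplicial subdivision of the cones $\sigma_G$ with the following property. On the interior of each new cone, $G'$ and $s$ are constant, and the edge lengths $\ell_e$ and the values $\alpha(v)$ on $G'$ are linear. Choose the lattice points on the rays so divisible that all $\ell_e/N$ and $\alpha(v)$ take integer values on them. Let $p\colon S'\to S$ be the resulting modification, as in (P2).

As in \cite{HMPPS}, the graphs $G'$ define a family of curves over $S'$, with a projective line inserted for each break point. Since the $\ell_e/N$ are integral, we can give every node the order $N$ (\cite{Ol}). We obtain a twisted curve $\cC'$ with a map to $\cC$. The function $\alpha$ defines a Cartier divisor on $\cC'$ supported over the boundary. Over a boundary divisor of $S'$, its multiplicity along the component $v$ is the value of $\alpha(v)$ at the corresponding lattice point. Put
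\[
\cL'=\cL\otimes\cO(\alpha).
\]
This bundle has degrees $\delta'(v)$, and its ages are $\age(h)+s(h)$ modulo $\Z$.

By convexity, $\cL'$ has degree $1/N$ on each inserted line. So $\cA^k\otimes(\cL')^N$ is ample on the coarse curve for $k\gg1$, and the new family defines a map $S'\to\fS$. We mark pull-backs along this map by a prime. Since $\epsilon$ is flat and proper, Proposition \ref{P poly} pulls back and gives
\begin{equation}\label{E primed}
[\Omega'_d(r)]_{r^0}=\sP'_d .
\end{equation}
The class $(\xi')^2-\xi^2$ is the product of $\xi+\xi'$ with the divisor of $\alpha$. Pushing it forward one component at a time gives
\begin{equation}\label{E eta}
\eta'=p^*\eta+\Phi\Big(\sum_v\alpha(v)\big(\delta(v)+\delta'(v)\big)\Big).
\end{equation}

\subsubsection{The degeneracy locus}
Let $Z'$ be the closure of $Z^\circ$ in $S'$.

\begin{prop}\label{P Porteous}
For every $r\ge1$ we have $\Omega'_g(r)=[Z']$.
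\end{prop}

\begin{proof}
Consider a nonzero section of $\cL'$ on a fibre, and let $U$ be the set of components on which it is not identically zero. It vanishes to order at least $1/N$ at each of the $k_U$ nodes joining $U$ to the other components. So $\sum_{v\in U}\delta'(v)\ge k_U/N$, and Lemma \ref{L alpha}(4) forces $k_U=0$. Thus $U$ contains every component. As the total degree is zero, the section vanishes nowhere. Taking $r$-th powers, we see that the same is true for sections of a root $\cN'$.

On the stack $S'_r$ of these roots, write $R\pi_*\cN'=[\cE^0\to\cE^1]$ with vector bundles $\cE^i$. By Riemann--Roch, $\operatorname{rk}\cE^1-\operatorname{rk}\cE^0=g-1$. Let $X\subseteq\mathbb P(\cE^0)$ be the zero locus of $\cO(-1)\to\cE^1$. Its expected dimension is $\dim S-g$. The Euler class of $\cE^1(1)$, localized to $X$, pushes forward to $c_g(\cE^1-\cE^0)$ on $S'_r$.

By the first paragraph, $X$ parametrizes trivializations of $\cN'$ up to scale. So $X$ is quasi-finite over the locus in $S'$ where $\cL'$ is trivial. Over smooth curves, it is the gerbe over $Z^\circ$ of $r$-th roots of $\pi_*\cL$. This part of $X$ is reduced, has the expected dimension, and has degree $1/r$ over $Z^\circ$. It now suffices to show that the locus in the boundary where $\cL'$ is trivial has codimension greater than $g$ in $S'$.

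The construction of $S'$, $\cC'$ and $\alpha$ involves $\cL$ and $\cA$ only through discrete data. Locally, $S'$ is therefore smooth over a toric modification $B$ of the versal deformation space of $\cC$, and $\cC'$ and $\cO(\alpha)$ are pulled back from $B$. Each fibre over $B$ maps smoothly, via $\cL$, to the $g$-dimensional scheme $\Pic\cC$. As $\Pic\cC\to\Pic\cC'$ is injective, at most one point of $\Pic\cC$ makes $\cL'$ trivial. So the locus has codimension at least $g$ in each fibre, and it lies over a divisor of $B$.
\end{proof}

\subsubsection{The push-forward of Pixton's expression}

\begin{prop}\label{P push}
$p_*\sP'=\sP$.
\end{prop}

\begin{proof}
Fix a graph $G$. Extend each $w\in W_r(G)$ to $G'$, constantly along each directed edge, and let $w'(h)\in[0,r)$ be the residue of $w(h)+s(h)$. Then $w\mapsto w'$ is a bijection onto the weightings for $\cL'$. Define a piecewise linear function on $\sigma_G$ by
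\[
\Theta'_w=\frac12\sum_{e=(h,h')}w'(h)w'(h')\,\ell_e-\frac12\sum_v\alpha(v)\big(\delta(v)+\delta'(v)\big),
\]
where both sums are taken in $G'$. By \eqref{E eta},
\[
\sP'=p^*\exp(-\eta/2)\cdot\Phi\big([\av{\exp\Theta'}]_{r^0}\big).
\]
By (P2), it suffices to show that $p_*\av{(\Theta')^d}-\av{\Theta^d}$ has constant term zero for each $d$. The coefficients of this polynomial on $\sigma_G$ are rational polynomials in $r$, by Lemma \ref{L average}(2). So it is enough to show that they lie in $r\Z_{(r)}$ for all large primes $r$. Fix such a prime.

\smallskip
\emph{Step 1: $\Theta'_w\equiv\Theta_w$ modulo $r$.} On each cone of the subdivision, the $\ell_e$ and $\alpha(v)$ are linear forms with coefficients in $\Z_{(r)}$. Modulo $r$ we have $w(h')\equiv-w(h)$, $w'\equiv w+s$ and $\delta(v)+\delta'(v)\equiv\sum_{v(h)=v}(2w(h)+s(h))$. Hence
\[
2(\Theta'_w-\Theta_w)\equiv-\sum_{e=(h,h')}\big(2w(h)+s(h)\big)\big(s(h)\ell_e+\alpha(v(h))-\alpha(v(h'))\big).
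\]
The last factor is zero, because $s(h)$ is the slope of $\alpha$. Thus $\Theta'_w=\Theta_w+r\Delta_w$, where $\Delta_w$ is piecewise linear with coefficients in $\Z_{(r)}$. Since $\Theta_w$ is linear on all of $\sigma_G$, (P2) gives
\begin{equation}\label{E binomial}
p_*\big((\Theta'_w)^d\big)-\Theta_w^d=\sum_{k=1}^d\binom dk\,r^k\,\Theta_w^{d-k}\,p_*(\Delta_w^k).
\end{equation}

\emph{Step 2: the average of each term of \eqref{E binomial} is divisible by $r$.} Fix a monomial of degree $k$ in the $\ell_e$, and let $c(w)$ be its coefficient in $p_*(\Delta_w^k)$. In degree $k$, the operator $p_*$ is a fixed linear map between finite-dimensional $\Q$-vector spaces. As $r$ is large, $c(w)\in\Z_{(r)}$.

Let $F\subseteq E$ be the set of edges occurring in the monomial, so that $|F|\le k$. Since $p_*$ commutes with restriction to faces, $c(w)$ can be computed on $\sigma_{G_F}$. In particular it depends only on the restriction $\bar w\in W_r(G_F)$ of $w$.

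If $G_F$ has one vertex, then $\alpha=0$ on this face by Lemma \ref{L alpha}(3). So $\Delta_w$ vanishes there, and $c(w)=0$. Otherwise $G_F$ has at least two vertices, and $h^1(G_F)\le|F|-1\le k-1$. Write $\av{\,\cdot\,}_{\bar w}$ for the average over the weightings of $G$ that restrict to $\bar w$. Then
\[
\av{r^k\,c\,\Theta^{d-k}}=r^{k-h^1(G_F)}\sum_{\bar w\in W_r(G_F)}c(\bar w)\,\av{\Theta^{d-k}}_{\bar w}.
\]
Each average on the right is taken over a coset, so it has coefficients in $\Z_{(r)}$ by Lemma \ref{L average}(1). The power of $r$ in front is positive. This completes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{T DR}}\label{SSS proof-DR}
Since $p$ is an isomorphism over smooth curves, $[Z]=p_*[Z']$. Proposition \ref{P Porteous}, equation \eqref{E primed} and Proposition \ref{P push} now give
\[
[Z]=p_*[\Omega'_g(r)]_{r^0}=p_*\sP'_g=\sP_g .
\]
By Proposition \ref{P rubber} and \eqref{E pullback},
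\[
\DR_{\Gamma,A}(\sD,\sL)=\varphi^!\sP_g=[\sP^g_{\Gamma,A}(r)]_{r^0}\cap[\M_\Gamma(\sD)]^\vir .
\]
Theorem \ref{T poly} with $d=g$ gives the other equality. Finally, replacing $(\sL,A)$ by $(\sL^*,-A)$ exchanges $w(h)$ and $w(h')$ and leaves \eqref{E Pixton} unchanged. Together with Theorem \ref{T poly} for $(\sL^*,-A)$, this proves the last assertion. \qed

\begin{remark}
The proof also gives $\sP_d=0$ for $d>g$, which extends the relations of \cite{CJ,BHPSS} to twisted curves. Indeed, $c_{g+k}(\cE^1-\cE^0)$ is the push-forward of $c_1(\cO(1))^k$ times the localized Euler class on $X$. On $X$ we have $\cO(-r)\cong\pi_*\cL'$, so $\Omega'_{g+k}(r)=r^k\,\Omega'_{g+k}(1)$. For $k>0$ this has constant term zero, and \eqref{E primed} and Proposition \ref{P push} apply.
\end{remark}

\end{document}
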